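\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Face numbers of random polytopes\\ are not maximized by ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\I}{{\bf 1}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}\,}
\newcommand{\D}{{\rm d}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\KL}{{\rm KL}}

\begin{document}
\maketitle

\begin{quote}
{\small
\begin{center}
{\bf Abstract}
\end{center}

We consider the convex hull of $n$ independent uniform random points in a $d$-dimensional convex body. By the theorem of Blaschke and Groemer, its expected number of vertices is largest for ellipsoids. We show that in every sufficiently high dimension the corresponding statement is false for each of the other face numbers, from edges to facets. The ball is surpassed by its intersection with a suitable $\ell_4$-ball, for edges and for facets by a factor exponential in $d$.\\[2mm]
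}
\end{quote}

\section{Introduction}

Let $K\subset\R^d$ be a convex body (a compact convex set with interior points), and let $K_n$ be the convex hull of $n$ independent uniform random points in $K$. Which bodies are extremal for the approximation of $K$ by $K_n$ is one of the oldest questions of stochastic geometry; see Section 8.2 of \cite{SW08}. Blaschke \cite{Bla17}, for three points in the plane, and Groemer \cite{Gro74}, in general, showed that the expected volume ratio $\rE V_d(K_n)/V_d(K)$ is smallest for ellipsoids. Let $f_k$ denote the number of $k$-dimensional faces, and let $B$ be a ball. By Efron's identity \cite{Efr65}, their result says that the inequality
\begin{equation}\label{1.1}
\rE f_k(K_n)\le \rE f_k(B_n)
\end{equation}
holds for $k=0$, for all $K$ and all $n$.

Random polytopes generated by halfspaces behave in the same way. Hug and Schneider \cite{HS14} studied the approximation of $K$ by the {\em $K$-cell} $Z_K$ of a stationary Poisson hyperplane process. This is the intersection of the closed halfspaces that contain $K$ and are bounded by hyperplanes of the process. Here facets take the place of vertices, and the mean width $W$ that of the volume.

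\vspace{3mm}

\noindent{\bf Proposition 1.} {\em Let the hyperplane process be isotropic. Among the convex bodies of given mean width, the balls maximize $\rE W(Z_K)$ and $\rE f_{d-1}(Z_K)$.}

\vspace{3mm}

The short proof is given in the next section. In both models, the ball is thus the body that is hardest to approximate, and one is led to ask whether it produces the most faces of every dimension. For $K_n$, there is a good deal of evidence that it does. If $d\le 3$, then Euler's relation gives (\ref{1.1}) for all $k$. For a body of class $C^2_+$ and volume one, Reitzner \cite{Rei05} proved that $n^{-(d-1)/(d+1)}\rE f_k(K_n)$ converges to a constant multiple of the affine surface area. For each such body, the affine isoperimetric inequality therefore yields (\ref{1.1}) for all $k$ and all sufficiently large $n$. According to the recent preprint \cite{ECP}, ellipsoids also maximize the probability that all $n$ points are vertices.

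Our main result says that, nevertheless, the theorem of Blaschke and Groemer extends to no other face number.

\vspace{3mm}

\noindent{\bf Theorem 1.} {\em There is a number $d_0$ such that for every $d\ge d_0$ and every $k\in\{1,\dots,d-1\}$ there are a centrally symmetric convex body $K\subset\R^d$ and an integer $n>d$ with}
$$ \rE f_k(K_n)\ge e^{\sqrt d}\;\rE f_k(B_n).$$

\vspace{1mm}

The bodies that we use are
$$ L(d,\kappa):=\Big\{z\in\R^d:\ \sum_{i=1}^d z_i^2\le d,\ \ \sum_{i=1}^d z_i^4\le\kappa d\Big\},$$
where $\kappa$ is slightly less than $3$, the fourth moment of the standard normal distribution. Theorem 1 is a consequence of two more precise results. The first concerns faces of low dimension. It shows that in $L(d,\kappa)$ almost all $(k+1)$-tuples of the points still span faces at a sample size where in the ball almost none do.

\vspace{3mm}

\noindent{\bf Theorem 2.} {\em There are absolute constants $c_1,c_2,d_1>0$ and numbers $\kappa_k\in(2,3)$ with the following property. Let $d\ge d_1$ and $1\le k\le d^{1/40}$, and put
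$$ K=L(d,\kappa_k),\qquad n=\left\lceil (1+1/k)^{d/2}e^{c_1d/(k+1)^9}\right\rceil,\qquad p=e^{-c_2d/(k+1)^{18}}.$$
Then}
$$ \rE f_k(K_n)\ge(1-p)\binom{n}{k+1},\qquad \rE f_k(B_n)\le p\binom{n}{k+1}.$$

\vspace{1mm}

For all the remaining face numbers, a single body and a single sample size suffice. Moreover, the exponential order of the sample size can be prescribed as closely as we wish.

\vspace{3mm}

\noindent{\bf Theorem 3.} {\em Let $I\subset(0,\infty)$ be a nonempty open interval. There are $c\in I$, $\kappa\in(2,3)$, $\eta>0$ and integers $n=n(d)$ with $(\log n)/d\to c$ such that, for all sufficiently large $d$, the body $K=L(d,\kappa)$ satisfies}
$$ \rE f_k(K_n)\ge e^{\eta d}\,\rE f_k(B_n)\qquad\mbox{\em for all } d^{1/40}\le k\le d-1.$$

\vspace{1mm}

We do not obtain a numerical value of $d_0$. In particular, we cannot say whether (\ref{1.1}) fails already for $d=4$. The analogous question for the lower-dimensional faces of $Z_K$ is not treated.

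Neighbourliness of random polytopes in high-dimensional balls was studied by B\'ar\'any and F\"uredi \cite{BF88}, and facet numbers for exponentially many points on a sphere by Bonnet and O'Reilly \cite{BO22}. The estimation of caps by exponential tilting goes back to Dyer, F\"uredi and McDiarmid \cite{DFM92}; for the computation of volumes by maximizing entropy, see \cite{KP21}. We parametrize caps by their centroids. These lie on the boundaries of the Ulam floating bodies \cite{HSW19}, which were recently applied to random polytopes by Aiger \cite{Aig26}. The passage from facets to $k$-faces involves the internal angles of the regular simplex. Their role for random projections of regular simplices is known from \cite{AS92,VS92}. We show in Lemma 4 that they provide a lower bound for sections of arbitrary shape.

Section 2 collects the tools. Theorem 2 is proved in Section 3, and Theorems 3 and 1 in Section 4.

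\section{Auxiliary results}

\noindent{\em Proof of Proposition $1$.} Let $\gamma$ be the intensity and $\varphi$ the directional distribution of the process, and let $h$ denote the support function. Let $\mathcal P$ be a Poisson process on $\Sd\times(0,\infty)$ with intensity measure $2\gamma\,\varphi(\D u)\,\D t$. Then
$$ Y(K):=\{x:\langle x,u\rangle\le h(K,u)+t\mbox{ for all }(u,t)\in\mathcal P\}$$
has the distribution of $Z_K$. For Minkowski convex combinations we have $Y(\sum\lambda_iK^i)\supset\sum\lambda_iY(K^i)$. Hence $K\mapsto\rE W(Z_K)$ is concave; it is also increasing and rotation invariant. By Hadwiger's theorem \cite[Section 3.3]{Sch14}, suitable Minkowski averages of rotated copies of $K$ converge to the centred ball $B$ with $W(B)=W(K)$. (Minkowski symmetrization is used for a similar purpose in \cite{PP17}.) Since $Y((1+\varepsilon)B)\subset(1+\varepsilon)Y(B)$, we get $\rE W(Z_K)\le\rE W(Z_B)$. Finally, $\rE f_{d-1}(Z_K)=\gamma[\rE W(Z_K)-W(K)]$ by \cite[(4.1)]{HS20}. \qed

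\vspace{3mm}

From now on, $d$ is sufficiently large and $m:=d-1$. We write $\Ent$ for the differential entropy, $\KL(\cdot\,|\,\cdot)$ for the relative entropy, and $W_2$ for the quadratic Wasserstein distance. A random vector is {\em isotropic} if it has mean zero and identity covariance. The volume of the unit ball and the area of the unit sphere in $\R^j$ are both of the form $(2\pi e/j)^{j/2}j^{O(1)}$. The following facts are known; $C$ denotes absolute constants.

\begin{itemize}
\item[(A)] A log-concave probability measure gives mass at least $1/e$ to each closed halfspace containing its mean. On $\R$, if it has variance one, its density is at most $1$ \cite{LV07}. Each affine function $\ell$ satisfies $\rE\exp(|\ell|/(C\rE|\ell|))\le2$ (Borell's lemma, see \cite{BGVV}).

\item[(B)] If $\mu$ has density $e^{-F}$, where $F-\alpha\|\cdot\|^2/2$ is convex (possibly infinite) and $\alpha>0$, then $W_2^2(\nu,\mu)\le(2/\alpha)\KL(\nu|\mu)$ for all $\nu$. A $1$-Lipschitz function deviates from its mean by more than $t$ with $\mu$-probability at most $2e^{-\alpha t^2/2}$ \cite{Led01}.

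\item[(C)] If $Y$ is isotropic and log-concave in $\R^j$, then $|(\rE\|Y\|^p)^{1/p}/\sqrt j-1|\le C|p-2|j^{-1/3}$ for $1\le|p-2|\le j^{1/6}/C$ \cite{GM11}. If $Y$ is uniform in a convex body, then $\|Y\|^2\le j(j+2)$ \cite{KLS95}.

\item[(D)] If $Y_1,Y_2,\dots$ are independent, isotropic and log-concave in $\R^m$, $G$ is standard Gaussian and $\|a\|=1$, then $W_2^2(\sum a_jY_j,G)\le C\|a\|_\infty^2\,m\log m$. Indeed, the Poincar\'e constant of $Y_j$ is at most $C\log m$ \cite{Kla23}, so $Y_j$ has a Stein kernel $T_j$ with $\rE\|T_j-{\rm Id}\|^2_{\rm HS}\le Cm\log m$ \cite{CFP19}. The conditional expectation of $\sum a_j^2T_j(Y_j)$ given the sum is a Stein kernel of the sum, and the Stein discrepancy dominates $W_2$ \cite{LNP15}.

\item[(E)] If $Y_1,Y_2,\dots$ are independent in $\R^m$ with densities at most $M$ and $\|a\|=1$, then $\sum a_jY_j$ has density at most $e^{m/2}M$ \cite{BC14}.
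\end{itemize}

Let $H_j$ be the Hermite polynomials, orthonormal for the standard normal distribution, so that $H_4(z)=(z^4-6z^2+3)/\sqrt{24}$. For small $\lambda\ge0$, the density proportional to $\exp(-z^2/2-\lambda H_4(z))$ has variance $1+O(\lambda^2)$, gives $H_4$ the mean $-\lambda+O(\lambda^2)$, and has relative entropy $\lambda^2/2+O(\lambda^3)$ with respect to the standard normal density. By rescaling we obtain, for each small $\varepsilon>0$, a random variable $U_\varepsilon$ with density proportional to $\exp(-az^2-bz^4)$, where $a=1/2+O(\varepsilon)$ and $b=\varepsilon/\sqrt{24}+O(\varepsilon^2)$, such that
\begin{equation}\label{2.1}
\rE U_\varepsilon^2=1,\qquad \rE H_4(U_\varepsilon)=-\varepsilon,\qquad \Ent(U_\varepsilon)=\tfrac12\log(2\pi e)-\tfrac12\varepsilon^2+O(\varepsilon^3).
\end{equation}
We put $L_\varepsilon:=L(d,3-\sqrt{24}\,\varepsilon)=L(d,\rE U_\varepsilon^4)$.

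\vspace{3mm}

\noindent{\bf Lemma 1.} {\em Uniformly for small $\varepsilon>0$, we have $\log V_d(L_\varepsilon)=d\,\Ent(U_\varepsilon)+O(\sqrt d)$. The uniform density on $L_\varepsilon$ is at most $e^{O(\sqrt d)}$ times the joint density $p_0$ of $d$ independent copies of $U_\varepsilon$.}

\vspace{3mm}

\noindent{\em Proof.} Since $a,b>0$, we have $p_0\ge e^{-d\,\Ent(U_\varepsilon)}$ on $L_\varepsilon$. This gives the upper bound for the volume. By Chebyshev's inequality, a point with density $p_0$ lies in $(1+C/\sqrt d)L_\varepsilon$ and satisfies $\log p_0\le-d\,\Ent(U_\varepsilon)+C\sqrt d$ with probability at least $1/2$. This gives the lower bound, and with it the second assertion. \qed

\vspace{3mm}

Caps of $L_\varepsilon$ will be described by the following distributions. Let $0<r\le r_0<1$, $s:=1-r$ and $\tau>0$, and put
$$ \psi(z):=\frac{z^2}{2s}+\varepsilon\tau H_4(z).$$
For small $\varepsilon$, this is a constant plus a positive combination of $z^2$ and $z^4$, and $\psi''\ge1/2$. For $x\in\R$ let
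$$ \nu_x(\D z)=\exp[\theta(x)z-\psi(z)-\lambda(x)]\,\D z$$
be the unique probability measure of this form with mean $x$, and let $\sigma^2(x)$ be its variance. Then
\begin{equation}\label{2.2}
\Ent(\nu_x)=\lambda(x)-\theta(x)x+\int\psi\,\D\nu_x.
\end{equation}
By (B), the central moments of $\nu_x$ are bounded uniformly in $x$. Partial integration and the Cram\'er--Rao inequality give
\begin{equation}\label{2.3}
\theta(x)=\int\psi'\,\D\nu_x=O(1+|x|+\varepsilon|x|^3),\qquad \sigma^{-2}(x)\le\int\psi''\,\D\nu_x=O(1+x^2).
\end{equation}
Further, $\Ent(\nu_x)=\log\sigma(x)+O(1)$, by (A) and since normal distributions maximize the entropy for given variance. We write
$$ w_l:=\binom4l r^{4-l}s^l,\qquad D:=w_2+w_3+w_4=s^2(1+2r+3r^2).$$

\vspace{1mm}

\noindent{\bf Lemma 2.} {\em Let $X$ be a symmetric random variable with $\rE X^2=r$ and $\rE H_4(X/\sqrt r)=-\xi\varepsilon$, and suppose that each moment of $X/\sqrt r$ differs from the standard normal one by $O(\varepsilon)$. Let $Z$ have the conditional distribution $\nu_X$, given $X$. Then $\bar s:=\rE\sigma^2(X)=s+O(\varepsilon^2)$, $\rE Z^2=r+\bar s$, and
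\begin{align}
\rE H_4(Z)&=-(r^2\xi+D\tau)\varepsilon+O(\varepsilon^2),\label{2.4}\\
\rE\Ent(\nu_X)&=\tfrac12\log(2\pi e\bar s)-\tfrac12D\tau^2\varepsilon^2+O(\varepsilon^3),\label{2.5}\\
\rE\log\sigma(X)&=\tfrac12\log\bar s-\tfrac12w_2\tau^2\varepsilon^2+O(\varepsilon^3).\label{2.6}
\end{align}
The estimates are uniform for $r\le r_0$ and bounded $\xi,\tau$.}

\vspace{3mm}

\noindent{\em Proof.} Let $R_\varepsilon$ be the function $H_4$ minus its orthogonal projection to the affine functions in $L^2(\nu_x)$. Since the mass and the mean of $\nu_x$ do not depend on $\varepsilon$, the derivative of its density with respect to $\varepsilon$ is $-\tau R_\varepsilon$ times the density. The logarithm of the density of $\nu_x$ with respect to the normal distribution $N(x,s)$ is $-\varepsilon\tau H_4$ plus an affine function. Therefore, for polynomials $f$,
$$ \frac{\partial}{\partial\varepsilon}\int f\,\D\nu_x=-\tau\int fR_\varepsilon\,\D\nu_x,\qquad \frac{\partial}{\partial\varepsilon}\KL(\nu_x|N(x,s))=\varepsilon\tau^2\int R_\varepsilon^2\,\D\nu_x.$$
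These and the higher derivatives are polynomials in $\varepsilon$, $\sigma^{-2}(x)$ and the moments of $\nu_x$. Hence the Taylor remainders below are bounded by polynomials in $|x|$ and can be integrated.

For $\varepsilon=0$ we have $\nu_x=N(x,s)$. With $x=\sqrt r\,g$ and $z=x+\sqrt s\,g'$, the addition formula for Hermite polynomials reads
$$ H_4(z)=\sum_{l=0}^4\sqrt{w_l}\,H_{4-l}(g)H_l(g'),$$
and $R_0$ consists of the terms with $l\ge2$. With $Q(g):=\sum_{l\ge2}w_lH_{4-l}(g)^2$ we obtain
\begin{align*}
\int H_4\,\D\nu_x&=r^2H_4(g)-\varepsilon\tau Q(g)+O(\varepsilon^2),\\
\sigma^2(x)/s&=1-\varepsilon\tau\sqrt{2w_2}\,H_2(g)+O(\varepsilon^2),\\
\KL(\nu_x|N(x,s))&=\tfrac12\varepsilon^2\tau^2Q(g)+O(\varepsilon^3).
\end{align*}
For $g=X/\sqrt r$ we have $\rE H_2(g)=0$, $\rE H_2(g)^2=1+O(\varepsilon)$ and $\rE Q(g)=D+O(\varepsilon)$. This gives the estimate for $\bar s$ and (\ref{2.4}). Relation (\ref{2.5}) follows from
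$$ \Ent(\nu_x)=\tfrac12\log(2\pi es)+\tfrac12(\sigma^2(x)/s-1)-\KL(\nu_x|N(x,s)).$$
Finally, $\zeta:=\sigma^2(X)/\bar s-1$ has mean zero and variance $2w_2\tau^2\varepsilon^2+O(\varepsilon^3)$. Expanding $\frac12\log(1+\zeta)$, with (\ref{2.3}) to bound the remainder, we get (\ref{2.6}). \qed

\vspace{3mm}

The next two lemmas are needed only for Theorem 3. Their error terms are uniform in the distributions involved.

\vspace{3mm}

\noindent{\bf Lemma 3.} {\em Let $Y_1,Y_2,\dots$ be independent, isotropic and log-concave in $\R^m$, and let $a$ be a unit vector with $\|a\|_\infty\le2d^{-1/100}$. Then the density of $S=\sum a_jY_j$ is at least $(2\pi)^{-m/2}e^{-o(m)}$ at every point of norm less than $1/10$.}

\vspace{3mm}

\noindent{\em Proof.} Fix an integer $N\ge2$ and numbers $\rho,\delta\in(0,1)$, and let $u$ be a unit vector. Splitting the indices into $N$ blocks, we write $S=\sum_{l=1}^Nb_lS_l$ with independent, isotropic, log-concave vectors $S_l$, where $\sum b_l^2=1$ and $b_l=N^{-1/2}+o(1)$. By (D), $W_2^2(S_l,G)=o(m)$.

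By (A), the event $\langle S_l,u\rangle\ge1/10$ has probability at least $1/4$. Let $S'_l$ be $S_l$ conditioned on this event. Conditioning an optimal coupling on the same event and applying (B) to its Gaussian component, we get
$$ W_2(S'_l,G)\le2W_2(S_l,G)+\sqrt{2\log4}=o(\sqrt m).$$
Let $\mu_l$ be the distribution of $T_l:=S'_l+\delta G_l$, with independent standard Gaussian vectors $G_l$, and let $\mu:=N(0,(1+\delta^2){\rm Id})$. The joint convexity of the relative entropy gives
$$ \KL(\mu|\mu_l)\le W_2^2(S'_l,G)/(2\delta^2)=o(m).$$

Let $\Gamma$ be the symmetric $N\times N$ matrix with eigenvalue $\rho$ for $(1,\dots,1)$ and eigenvalue $1+(1-\rho)/(N-1)$ on the orthogonal complement. Its diagonal entries are $1$. The centred Gaussian measure $\mu_\Gamma$ on $(\R^m)^N$ with covariance $(1+\delta^2)\Gamma\otimes{\rm Id}$ thus has marginals $\mu$, and
$$ \KL\big(\mu_\Gamma\,\big|\,{\textstyle\bigotimes_l}\mu_l\big)=\KL(\mu_\Gamma|\mu^{\otimes N})+\sum_l\KL(\mu|\mu_l)=-\frac m2\log\det\Gamma+o(m).$$
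The event $\mathcal E$ that $\|\sum b_lT_l\|\le(\sqrt\rho+\delta)\sqrt m$ has $\mu_\Gamma$-probability $1-o(1)$. The displayed relative entropy is at least $\mu_\Gamma(\mathcal E)\log(1/\rP(\mathcal E))-\log2$, hence $\rP(\mathcal E)\ge(\det\Gamma)^{m/2}e^{-o(m)}$.

If $\delta$ is small, depending on $N$ and $\rho$, then $\delta\|\sum b_lG_l\|>\sqrt{\delta m}$ has probability at most $e^{-m/(4\delta)}\le\rP(\mathcal E)/2$. Since $\sum b_l\ge1$, it follows that
$$ \rP\left\{\|S\|\le(\sqrt\rho+2\sqrt\delta)\sqrt m,\ \langle S,u\rangle\ge1/10\right\}\ge(\det\Gamma)^{m/2}e^{-o(m)}.$$
Dividing by the volume of the ball, we find a point $z$ with $\langle z,u\rangle\ge1/10$ at which the density of $S$ is at least
$$ \left(\frac{\det\Gamma}{2\pi e(\sqrt\rho+2\sqrt\delta)^2}\right)^{m/2}e^{-o(m)}.$$
This bound is independent of $u$. The set where the density satisfies it is convex and therefore contains the open ball of radius $1/10$. As $N\to\infty$ and $\rho\to0$, we have $\det\Gamma/\rho\to e$. Since $\delta$ can be arbitrarily small, the assertion follows. \qed

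\vspace{3mm}

For $0\le k\le d-1$ let
$$ O_{d,k}:=\{a\in\R^d:a_j>0\mbox{ for }j>k+1\},\qquad O^0_{d,k}:=\Big\{a\in O_{d,k}:\sum a_j=0\Big\}.$$
Let $\beta(d,k)$ be the standard Gaussian measure of the cone $O^0_{d,k}$ within the hyperplane $\sum a_j=0$. This is the internal angle of a regular $(d-1)$-simplex at a $k$-face. With $l:=d-k-1$ we have
$$ \beta(d,k)=\sqrt{\frac d{k+1}}\,(2\pi)^{-l/2}\int_{(0,\infty)^l}\exp\left[-\frac{\|b\|^2}2-\frac{(\sum b_j)^2}{2(k+1)}\right]\D b.$$
Restricting the integral to $(0,1/d)^l$, and rescaling $b$, respectively, we see that
\begin{equation}\label{2.7}
\beta(d,k)\ge(7d)^{-l},\qquad \beta(d-q,k-q)\ge\left(1-\frac q{k+1}\right)^{l/2}\beta(d,k)\quad(0\le q\le k).
\end{equation}

Now let $Y_1,\dots,Y_d$ be independent, isotropic and uniform in some convex body in $\R^m$. Put $\widehat Y_j:=(1,Y_j)\in\R^d$ and $J:=|\det(\widehat Y_1,\dots,\widehat Y_d)|$. The second moment matrix of $\widehat Y_j$ is the identity, so $\rE J^2=d!$, and (C) gives $\|\widehat Y_j\|\le d$. For an independent centred Gaussian vector $\omega$ in $\R^d$ with density $g$ we define
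\begin{equation}\label{2.8}
\Pi:=\rE\Big[J\,\I\Big\{\omega=\sum a_j\widehat Y_j\mbox{ for some }a\in O_{d,k}\Big\}\Big]=\int_{O_{d,k}}\rE\Big[J^2g\Big(\sum a_j\widehat Y_j\Big)\Big]\D a.
\end{equation}

\vspace{1mm}

\noindent{\bf Lemma 4.} {\em Let $d^{1/40}\le k\le d-1$, and let $b\ge1$ be fixed.

\noindent$\rm(a)$ If the covariance matrix of $\omega$ has its eigenvalues in $[d^{-b},d^b]$, then $\Pi\ge e^{-o(d)}\sqrt{d!}\,\beta(d,k)$.

\noindent$\rm(b)$ Let the $Y_j$ be uniform in a ball, and let $\omega=(\omega_0,\omega')$, where $\omega'$ is standard Gaussian in $\R^m$ and $\omega_0$ is independent of $\omega'$ and has variance at most $b/d$. Then $\Pi\le e^{o(d)}\sqrt{d!}\,\beta(d,k)$.}

\vspace{3mm}

\noindent{\em Proof.} Let $q:=\lfloor d^{1/80}\rfloor$, and let $J_1$ be the $(d-q)$-volume of the parallelepiped spanned by $\widehat Y_{q+1},\dots,\widehat Y_d$. First we show that
\begin{equation}\label{2.9}
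\rP\big\{J_1<e^{-d/\log d}\sqrt{d!}\big\}+\rP\big\{J>e^{d/\log d}\sqrt{d!}\big\}\le2\exp\big(-\tfrac12d\log^2d\big).
\end{equation}
Both volumes are products of the distances of each vector from the span of the preceding ones. Given these, such a distance is the length of the projection of $\widehat Y_j$ to an $i$-dimensional subspace, where $i=d,\dots,q+1$ for $J_1$ and $i=d,\dots,1$ for $J$. It is at least the length of a projection of $Y_j$ of rank $i-1$, and at most $1$ plus the length of a projection of $Y_j$ of rank $\min\{i,m\}$. For $i>q$ we apply (C) with the exponents $\pm p$, where $p=\log^3d$, and for $i\le q$ we bound the distance by $d$. This yields
$$ (\rE J_1^{-p})^{-1/p}\ge\sqrt{d!}\,e^{-o(d/\log d)},\qquad(\rE J^p)^{1/p}\le\sqrt{d!}\,e^{o(d/\log d)},$$
and Markov's inequality gives (\ref{2.9}).

(a) Let $G$ be a standard Gaussian vector of the hyperplane spanned by $O':=O^0_{d-q,k-q}$, conditioned to lie in $O'$. By (B) and (\ref{2.7}), $\|\rE G\|^2=O(l\log d)$. The first $k+1-q$ coordinates of $\rE G$ are equal, and so are the last $l$. Hence all of them are $O(\sqrt{d\log d/k})$. By (B), with probability $1-o(1)$ all coordinates of $G$ are within $\log d$ of their means. Also, $\|G\|$ has a $\chi$-distribution with $m-q$ degrees of freedom. Consequently, the cone
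$$ O'':=\{a\in O':\|a\|_\infty\le d^{-1/100}\|a\|\}$$
has Gaussian measure at least $\beta(d-q,k-q)/2\ge e^{-o(d)}\beta(d,k)$.

Let $g_0(y):=g(y)\I\{\|y\|\le d^{b+1}\}$; then $\int g_0\ge1/2$. In (\ref{2.8}) we restrict $a_1,\dots,a_q$ to $[0,d^{-2b-4}]$. Then $\|\sum_{j\le q}a_j\widehat Y_j\|\le d^{-2b-1}$, and therefore
$$ g\Big(\sum_ja_j\widehat Y_j\Big)\ge\tfrac15\,g_0\Big(\sum_{j>q}a_j\widehat Y_j\Big).$$
Moreover, $\rE[J^2\mid Y_{q+1},\dots,Y_d]=q!\,J_1^2$. We restrict the remaining coefficients to
$$ (a_{q+1},\dots,a_d)=a'+(\zeta,0,\dots,0),\qquad a'\in O'',\quad R\le\|a'\|\le2R,\quad|\zeta|\le d^{b+1},$$
where $R:=d^{b+3}$. Since $q\log d=o(d)$, this gives
\begin{equation}\label{2.10}
\Pi\ge e^{-o(d)}\iint\rE\Big[J_1^2\,g_0\Big(\zeta,\sum_{j>q}a_jY_j\Big)\Big]\D\zeta\,\D a'.
\end{equation}
By Lemma 3, the density of $\sum_{j>q}a_jY_j$ is at least $e^{-o(d)}(2\pi)^{-m/2}\|a'\|^{-m}$ on the ball of radius $d^{b+1}$. Hence
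$$ \int\rE g_0\Big(\zeta,\sum_{j>q}a_jY_j\Big)\D\zeta\ge e^{-o(d)}(2\pi)^{-m/2}\|a'\|^{-m}.$$
The right side is at least $d^{-O(d)}$, and $g_0\le d^{O(d)}$. By (\ref{2.9}), the estimate thus remains valid if the expectation is restricted to the event $J_1\ge e^{-d/\log d}\sqrt{d!}$. Inserting it in (\ref{2.10}) and using polar coordinates in dimension $m-q$, we obtain
$$ \Pi\ge e^{-o(d)}\,d!\,(2\pi)^{-d/2}(2\pi e/d)^{d/2}\beta(d,k)=e^{-o(d)}\sqrt{d!}\,\beta(d,k).$$

(b) We have $J\le d^d$. Hence, by (\ref{2.9}), the three events $J>e^{d/\log d}\sqrt{d!}$, $J<d^{-3d}$ and $\|\omega\|>d$ together contribute at most $2d^{-3d}$ to $\Pi$. By (\ref{2.7}), this is negligible. Outside these events, Cramer's rule shows that the coefficient vector of $\omega$ has norm at most $d^{5d}$. It remains to estimate
\begin{equation}\label{2.11}
e^{o(d)}\,d!\int_{O_{d,k}}\I\{\|a\|\le d^{5d}\}\,g_1\Big(\sum a_j\Big)\,\rE g_2\Big(\sum a_jY_j\Big)\D a,
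\end{equation}
where $g_1,g_2$ are the densities of $\omega_0,\omega'$. The ball has radius $\sqrt{m+2}$. From (E) and $g_2\le(2\pi)^{-m/2}$ we therefore get
$$ \rE g_2\Big(\sum a_jY_j\Big)\le e^{o(d)}(2\pi)^{-m/2}\max\{1,\|a\|\}^{-m}.$$
Put $\zeta:=\sum a_j$, and let $a'\in O^0_{d,k}$ arise from $a$ by subtracting $\zeta/(k+1)$ from each of the first $k+1$ coordinates. Then $\max\{1,\|a'\|\}\le e^{|\zeta|/\sqrt k}\max\{1,\|a\|\}$, and
$$ \int g_1(\zeta)e^{m|\zeta|/\sqrt k}\,\D\zeta\le2e^{bd/(2k)}=e^{o(d)}.$$
The integral of $\max\{1,\|a'\|\}^{-m}$ over the points $a'\in O^0_{d,k}$ of norm at most $d^{6d}$ is $e^{o(d)}(2\pi e/d)^{d/2}\beta(d,k)$. Thus (\ref{2.11}) is at most $e^{o(d)}\sqrt{d!}\,\beta(d,k)$. \qed

\section{Proof of Theorem 2}

Let $r:=1/(k+1)$ and $s:=1-r$. Let $X$ be the arithmetic mean of independent copies $U^0,\dots,U^k$ of $U_\varepsilon$. By the additivity of cumulants, $X$ satisfies the assumptions of Lemma 2 with $\xi=r$, uniformly in $k$. We choose $\tau:=(1-r^3)/D$. Then (\ref{2.4}) gives $\rE H_4(Z)=\rE H_4(U_\varepsilon)+O(\varepsilon^2)$, hence
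$$ \rE\psi(Z)-\rE\psi(U_\varepsilon)=\frac{\bar s-s}{2s}+O(\varepsilon^3).$$
Put
$$ M:=\rE[\lambda(X)-\theta(X)X]+\rE\psi(U_\varepsilon).$$
By (\ref{2.2}), $M=\rE\Ent(\nu_X)-\rE\psi(Z)+\rE\psi(U_\varepsilon)$. Therefore (\ref{2.1}) and (\ref{2.5}) yield
$$ M-\Ent(U_\varepsilon)=\tfrac12\log s-\tfrac12(D\tau^2-1)\varepsilon^2+O(\varepsilon^3).$$
The decisive point is the sign of
$$ D\tau^2-1=\frac{(1+r+r^2)^2}{1+2r+3r^2}-1=\frac{2r^3+r^4}{1+2r+3r^2}\ge\frac{r^3}2.$$
We take $\varepsilon:=c_3r^3$ with a sufficiently small absolute constant $c_3>0$, and put $\delta:=\varepsilon^2r^3/25=c_1r^9$. Then
\begin{equation}\label{3.1}
M-\Ent(U_\varepsilon)\le\tfrac12\log s-5\delta.
\end{equation}
Let $K:=L_\varepsilon$. The number in the theorem is $n=\lceil s^{-d/2}e^{\delta d}\rceil$. From $k\le d^{1/40}$ it follows that $(k+1)\sqrt d=o(\delta^2d)$.

Let $z^0,\dots,z^k$ be independent uniform points in $K$, and let $x$ be their mean. We claim that, outside an event of probability at most $e^{-c_4\delta^2d}$,
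\begin{equation}\label{3.2}
\sum_{i=1}^d\lambda(x_i)\le d\,(\rE\lambda(X)+\delta),\qquad\sum_{i=1}^d\theta(x_i)z_i^j\ge d\,(\rE[\theta(X)X]-\delta)\quad(j=0,\dots,k).
\end{equation}
By Lemma 1, at the cost of a factor $e^{O((k+1)\sqrt d)}$ we may suppose that all $z_i^j$ are independent copies of $U_\varepsilon$. Each sum then has independent terms, and $\rE[\theta(X)U^j]=\rE[\theta(X)X]$ by symmetry. With $F(z):=1+z^2+\varepsilon z^4$, relations (\ref{2.2}) and (\ref{2.3}) give
$$ |\lambda(X)|+|\theta(X)U^j|\le C(F(X)+F(U^j)).$$
We have $\rE e^{F(U^j)/C}\le2$ with an absolute constant $C$, and by convexity the same holds for $X$. Bernstein's inequality now proves the claim.

If (\ref{3.2}) holds, then $z^0,\dots,z^k$ lie in the halfspace
$$ H^+:=\Big\{z:\sum\theta(x_i)z_i\ge d\,(\rE[\theta(X)X]-\delta)\Big\}.$$
On $K$ we have $\sum\psi(z_i)\le d\,\rE\psi(U_\varepsilon)$. Hence
$$ V_d(K\cap H^+)\le e^{d(\rE\psi(U_\varepsilon)-\rE[\theta(X)X]+\delta)}\prod_{i=1}^d\int_\R e^{\theta(x_i)z-\psi(z)}\,\D z\le e^{d(M+2\delta)}.$$
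By Lemma 1 and (\ref{3.1}), $nV_d(K\cap H^+)/V_d(K)\le e^{-\delta d}$. Thus the convex hull of at most $k+1$ uniform points in $K$ meets the convex hull of at most $n$ further such points with probability at most $e^{-c_4\delta^2d}+e^{-\delta d}$.

Now consider $n$ uniform points in $K$; almost surely they are in general position. If $k+1$ given ones do not span a face, then their affine hull meets the convex hull of the others. Collecting the terms with positive coefficients, we find a nonempty subset of the $k+1$ points whose convex hull meets the convex hull of all the remaining points. This has probability at most $2^{k+1}(e^{-c_4\delta^2d}+e^{-\delta d})\le e^{-c_5\delta^2d}$, which proves the first inequality of the theorem.

For the second, let $B$ have radius $\sqrt d$, and let $x$ be the mean of $k+1$ of the $n$ uniform points in $B$. The scalar product of two of the points exceeds $\delta d/2$ with probability at most $e^{-\delta^2d/8}$. Hence $\|x\|^2\le(r+\delta/2)d$ outside an event of probability at most $k^2e^{-\delta^2d/8}$. For such $x$, every closed halfspace containing $x$ contains at least the fraction
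$$ v:=d^{-C}(s-\delta/2)^{d/2}\ge e^{\delta d/3}/n$$
of the volume of $B$; here $s\ge1/2$ was used. If $x$ is not in the convex hull of the other $n'=n-k-1$ points, then it lies beyond a facet of that hull. As in \cite{DFM92}, the conditional probability of this is at most $2\binom{n'}d(1-v)^{n'-d}\le e^{-d}$. If $x$ is in that hull, then the $k+1$ points do not span a face. So they span a face with probability at most $k^2e^{-\delta^2d/8}+e^{-d}\le e^{-c_6\delta^2d}$. \qed

\section{Proofs of Theorems 1 and 3}

Let $K$ be a convex body symmetric about the origin $o$, and suppose that $(\log n)/d\to c\in(0,\infty)$. For a hyperplane $\{y:\langle y,u\rangle=t\}$ that meets the interior of $K$, we use the following notation. The cap $K\cap\{\langle\cdot,u\rangle\ge t\}$ has volume $vV_d(K)$ and centroid $x$. Its base has $(d-1)$-volume $AV_d(K)$, centroid $\bar y$, and covariance operator $\Sigma$ on $u^\perp$. We identify $u^\perp$ with $\R^m$ and define the linear map
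$$ T(\zeta,z):=\zeta\bar y+\Sigma^{1/2}z.$$
Independent uniform points of the base are then of the form $T\widehat Y_1,\dots,T\widehat Y_d$, with $\widehat Y_j$ as in (\ref{2.8}). Their convex hull has $(d-1)$-volume $J\sqrt{\det\Sigma}/(d-1)!$.

We count the $k$-faces through the facets. Let $G$ be an independent standard Gaussian vector. For each facet of $K_n$, expand $G$ in the basis formed by its vertices. Let $N_k$ be the number of pairs consisting of a facet and one of its $k$-faces such that all vertices of the facet outside the $k$-face have positive coefficients. If $o\in{\rm int}\,K_n$, then the cones over the facets containing a given $k$-face, taken modulo the linear hull of that face, tile the quotient space. Almost surely, the image of $G$ lies in exactly one of them, and so $N_k=f_k(K_n)$.

By Wendel's formula \cite[Theorem 8.2.1]{SW08}, $\rP\{o\notin{\rm int}\,K_n\}\le2^{1-n}n^d$. Both $N_k$ and $f_k(K_n)$ are at most $(2n)^d$. The Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW08}, applied to $\rE N_k$, therefore gives
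\begin{equation}\label{4.1}
\rE f_k(K_n)=\binom d{k+1}\binom nd\int_{\Sd}\int(1-v)^{n-d}A^d\sqrt{\det\Sigma}\;\Pi\;\D t\,\D u+O(e^{-d^2}).
\end{equation}
Here $\D u$ refers to spherical Lebesgue measure, and $\Pi\le\sqrt{d!}$ is defined by (\ref{2.8}) with $\omega=T^{-1}G$. We abbreviate
$$ \Xi(d,k):=\binom d{k+1}\beta(d,k)\sqrt{d!}.$$
By (\ref{2.7}), $\Xi(d,k)\ge d^{-2d}$, so the error term in (\ref{4.1}) will be negligible. All the following estimates are uniform for $d^{1/40}\le k\le d-1$.

\vspace{3mm}

\noindent{\bf Lemma 5.} {\em If $(\log n)/d\to c\in(0,\infty)$, then}
$$ \rE f_k(B_n)\le\Xi(d,k)\left[2\pi e(e^{2c}-1)\right]^{d/2}e^{o(d)}.$$

\noindent{\em Proof.} Let $B$ have radius $\sqrt d$. Then $A=d^{O(1)}(1-t^2/d)^{(d-1)/2}$, $\bar y=tu$, and $\Sigma$ is $(d-t^2)/(d+1)$ times the identity. Uniformly for $t/\sqrt d$ in a compact subset of $(0,1)$, Laplace's method gives
$$ A/v=(1+o(1))\,\frac{t}{1-t^2/d}.$$
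Put $\rho:=1-e^{-2c}$ and fix a small $\delta>0$. For $t\ge\sqrt{(\rho+\delta)d}$ the number $nA$ is exponentially small in $d$, and for $t\le\sqrt{(\rho-\delta)d}$ the number $nv$ is exponentially large. These two ranges therefore contribute at most $e^{-c'd^2}$ to (\ref{4.1}), with some $c'>0$.

In the remaining range, a positive multiple of $T^{-1}G$ satisfies the assumption of Lemma 4(b), and such a factor does not change $\Pi$. Further, $\binom ndv^d(1-v)^{n-d}\le1$ and
$$ (A/v)^d\sqrt{\det\Sigma}\le\left(\frac{d(\rho+\delta)}{1-\rho-\delta}\right)^{d/2}e^{o(d)}.$$
We integrate and let $\delta\to0$. Since $\rho/(1-\rho)=e^{2c}-1$, the assertion follows. \qed

\vspace{3mm}

Now we fix $r\in(0,1)$, $\xi,\tau>0$ and a small $\varepsilon>0$. Let $X:=\sqrt r\,U_{\xi\varepsilon}$, and let $Z$ be as in Lemma 2. We define
$$ K:=(1+d^{-1/4})\Big\{z\in\R^d:\sum z_i^2\le d\,\rE Z^2,\ \sum z_i^4\le d\,\rE Z^4\Big\}.$$
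By Lemma 2, $K=(1+d^{-1/4})\sqrt{r+\bar s}\,L_{\varepsilon'}$, where
$$ \varepsilon'=\Lambda\varepsilon+O(\varepsilon^2),\qquad\Lambda:=r^2\xi+D\tau.$$
By Lemma 1, (\ref{2.1}) and (\ref{2.5}), the following limit exists and satisfies
\begin{equation}\label{4.2}
c:=\lim_{d\to\infty}\frac{\log V_d(K)}d-\rE\Ent(\nu_X)=\frac12\log\frac{r+\bar s}{\bar s}+\frac12(D\tau^2-\Lambda^2)\varepsilon^2+O(\varepsilon^3).
\end{equation}
In particular, $c>0$.

\vspace{3mm}

\noindent{\bf Lemma 6.} {\em There are integers $n=n(d)$ with $(\log n)/d\to c$ such that}
$$ \rE f_k(K_n)\ge\Xi(d,k)\exp\big[d\,\Ent(X)-d\,\rE\log\sigma(X)-o(d)\big].$$

\noindent{\em Proof.} We use the centroid $x$ of the cap as the variable of integration in (\ref{4.1}). For fixed $v$, these centroids form the boundary of a convex body, which shrinks continuously from $K$ to $\{o\}$ as $v$ runs through $(0,1)$; see \cite{HSW19}, also for the differentiability used here. Thus $(u,v)\mapsto x$ is a $C^1$ map onto ${\rm int}\,K\setminus\{o\}$.

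If $u$ and $t$ move with velocities $\dot u\perp u$ and $\dot t$, then the integral of a function $f$ over the cap changes at the rate given by the integral of $f(y)(\langle y,\dot u\rangle-\dot t)$ over the base. It follows that $\dot x=(A/v)\Sigma\dot u$ for fixed $v$, and that $\partial x/\partial v=(\bar y-x)/v$. With $\ell_0:=\langle x,u\rangle-t$, the map therefore has the Jacobian $v^{-d}A^{d-1}\ell_0\det\Sigma$. Let $\mathsf M$ be the mean of $(y-x)\otimes(y-x)$ over the base; then $\det\mathsf M=\ell_0^2\det\Sigma$. Since $|\D v|=A\,\D t$, we obtain
\begin{equation}\label{4.3}
\rE f_k(K_n)\ge\binom d{k+1}\int_K\binom ndv^d(1-v)^{n-d}\,\frac{\Pi}{\sqrt{\det\mathsf M}}\,\D x-O(e^{-d^2}),
\end{equation}
where the integrand refers to a cap with centroid $x$.

Consider the following functions $F$ of a real variable $x$: the powers $x^2$ and $x^4$, the logarithm of the density of $X$, $\log\sigma(x)$, $\sigma^{-2}(x)$, the moments of $\nu_x$ of orders $2,4,8$, and the mean and the variance under $\nu_x$ of the logarithm of its density. All are polynomially bounded. Let $\mathcal G$ be the set of points $x\in\R^d$ with
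$$ \Big|\sum_{i=1}^dF(x_i)-d\,\rE F(X)\Big|\le d^{2/3}\quad\mbox{for each of these }F.$$
By Chebyshev's inequality, a vector of $d$ independent copies of $X$ lies in $\mathcal G$ with probability $1-o(1)$. Hence
\begin{equation}\label{4.4}
V_d(\mathcal G)\ge e^{d\,\Ent(X)-o(d)}.
\end{equation}
Let $x\in\mathcal G$, and let $\mathcal C$ be a cap with centroid $x$. We estimate $v$, $\det\mathsf M$ and $\Pi$ in turn.

Let $\nu:=\nu_{x_1}\otimes\dots\otimes\nu_{x_d}$, with density $p$, and write $h_0:=\rE\Ent(\nu_X)$. By Chebyshev's inequality, the set of points $y\in K$ with $\log p(y)\le-dh_0+d^{3/4}$ has $\nu$-measure $1-o(1)$. By (A), the halfspace $\{\langle\cdot-x,u\rangle\ge0\}$ has $\nu$-measure at least $1/e$. Its intersection with $K$ lies in $\mathcal C$, hence $V_d(\mathcal C)\ge e^{dh_0-O(d^{3/4})}$.

Put $\ell(y):=\sum\theta(x_i)(y_i-x_i)$. By (\ref{2.2}) and the definition of $K$,
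\begin{equation}\label{4.5}
\log p(y)\ge\ell(y)-dh_0-O(d^{3/4})\qquad\mbox{for }y\in K.
\end{equation}
Thus $\int_{\mathcal C}e^{\ell}\le e^{dh_0+O(d^{3/4})}$. Since $\ell$ has mean zero on $\mathcal C$, Jensen's inequality shows that
\begin{equation}\label{4.6}
V_d(\mathcal C)=e^{dh_0+O(d^{3/4})},\qquad v=e^{-cd+o(d)}.
\end{equation}
It also follows that the mean of $e^\ell$ on $\mathcal C$ is $e^{O(d^{3/4})}$. Hence the mean of $\max\{\ell,0\}$, and with it that of $|\ell|$, is $O(d^{3/4})$.

Let $\mathcal C'\subset\mathcal C$ be the convex hull of $x$ and the base. Since $K$ is symmetric and $v<1/2$, no section of $\mathcal C$ parallel to the base is larger than the base. Therefore $\ell_0\ge v/(2A)$, which gives $V_d(\mathcal C')\ge V_d(\mathcal C)/(2d)$. By the last part of (A) and Jensen's inequality, the mean of $|\ell|$ on $\mathcal C'$ is $O(d^{3/4}\log d)$. From (\ref{4.5}) and (\ref{4.6}) we conclude that the uniform distribution $\mu$ on $\mathcal C'$ satisfies $\KL(\mu|\nu)=o(d)$. With $s_i^2:=\int(y_i-x_i)^2\,\mu(\D y)$, it follows from (B) that
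$$ \sum_i(s_i-\sigma(x_i))^2\le W_2^2(\mu,\nu)=o(d).$$
Since $\sum\sigma^{-2}(x_i)=O(d)$, the Cauchy--Schwarz inequality gives $\sum\log(s_i/\sigma(x_i))\le o(d)$. The diagonal entries of $\mathsf M$ are $(1+2/d)s_i^2$. By Hadamard's inequality,
\begin{equation}\label{4.7}
\sqrt{\det\mathsf M}\le e^{d\,\rE\log\sigma(X)+o(d)}.
\end{equation}

To apply Lemma 4(a), we need $\|T\|,\|T^{-1}\|\le d^{O(1)}$. The first bound is clear. Since $\rE X^2<\rE Z^2$ and $\rE X^4<\rE Z^4$, we have $\mathcal G\subset(1-\delta)K$ with some fixed $\delta>0$. The base meets the segment $[o,x]$, and $K$ contains a centred ball with radius of order $d^{1/4}$. Hence the base contains an $m$-ball of radius $1$, and (C) yields $\Sigma\ge d^{-2}\,{\rm Id}$. Further, $K$ contains a double cone of height $1$ on either side of its central section orthogonal to $u$. All sections orthogonal to $u$ thus have $(d-1)$-volume at most $dV_d(K)/2$, and $v\le1/4$ implies $t\ge1/(2d)$. As $\langle T(\zeta,z),u\rangle=\zeta t$, these two estimates bound $\|T^{-1}\|$. Therefore
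\begin{equation}\label{4.8}
\Pi\ge e^{-o(d)}\sqrt{d!}\,\beta(d,k).
\end{equation}

By (\ref{4.6}), the values of $v$ on $\mathcal G$ are covered by at most $d^2$ intervals $[v_0,(1+1/d)v_0]$. One of them belongs to a part of $\mathcal G$ of volume at least $V_d(\mathcal G)/d^2$. For this interval put $n:=\lceil d/v_0\rceil$, which does not depend on $k$. On that part, Stirling's formula gives $\binom ndv^d(1-v)^{n-d}\ge e^{-o(d)}$. Inserting (\ref{4.4}), (\ref{4.7}) and (\ref{4.8}) in (\ref{4.3}), we obtain the assertion. \qed

\vspace{3mm}

\noindent{\em Proof of Theorem $3$.} By Lemmas 5 and 6, $\rE f_k(K_n)\ge e^{\Delta d-o(d)}\,\rE f_k(B_n)$, where
$$ \Delta:=\Ent(X)-\rE\log\sigma(X)-\tfrac12\log\left[2\pi e(e^{2c}-1)\right].$$
From (\ref{2.1}), (\ref{2.6}) and (\ref{4.2}) we get
\begin{align*}
\Ent(X)-\rE\log\sigma(X)&=\frac12\log\frac{2\pi er}{\bar s}+\frac12(w_2\tau^2-\xi^2)\varepsilon^2+O(\varepsilon^3),\\
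\frac12\log\left[2\pi e(e^{2c}-1)\right]&=\frac12\log\frac{2\pi er}{\bar s}+\frac1{2r}(D\tau^2-\Lambda^2)\varepsilon^2+O(\varepsilon^3).
\end{align*}
Thus
$$ \Delta=\frac{\varepsilon^2}2\left[\frac{\Lambda^2}r-\xi^2-\frac{D-rw_2}r\,\tau^2\right]+O(\varepsilon^3).$$
We have $D-rw_2=s^3(1+3r+6r^2)>0$, and we choose
$$ \xi:=r^2,\qquad\tau:=\frac{rD}{D-rw_2}.$$
Then the bracket is equal to $\Lambda(\Lambda/r-1)$, and
$$ \frac\Lambda r-1=r^3+\frac{s(1+2r+3r^2)^2}{1+3r+6r^2}-1=\frac{3r^3(1-r^2)}{1+3r+6r^2}>0.$$
Hence $\Delta>0$ for all sufficiently small $\varepsilon>0$.

Now choose $r$ with $-\frac12\log(1-r)\in I$, and then $\varepsilon$ so small that $\Delta>0$ and, by (\ref{4.2}), $c\in I$. The body $K$ is a dilate of $L(d,\kappa)$, where $\kappa=3-\sqrt{24}\,\varepsilon'$ does not depend on $d$. Since dilations do not affect face numbers, the theorem holds with $\eta=\Delta/2$. \qed

\vspace{3mm}

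\noindent{\em Proof of Theorem $1$.} For $k\ge d^{1/40}$ the assertion follows from Theorem 3. For $1\le k\le d^{1/40}$, Theorem 2 gives
$$ \frac{\rE f_k(K_n)}{\rE f_k(B_n)}\ge\frac{1-p}p\ge\frac12\exp\left(2^{-18}c_2\,d^{11/20}\right),$$
and this exceeds $e^{\sqrt d}$ if $d$ is large. \qed

\end{document}
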